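\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{The Redundancy of Channel Simulation\\ Without Common Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulating $n$ uses of a non-singular channel exactly costs $nI(X;Y)+(\frac12+o(1))\ln n$ nats when the two parties share unlimited randomness. When they share none, the rate rises to the exact common information $\Gamma$. A single-letter formula for this rate was established only recently, and the redundancy has remained open. We determine it up to an additive constant. For every dependent pair with a strictly positive distribution on finite alphabets, the optimal cost is $n\Gamma+\ln n+O(1)$. Removing common randomness therefore doubles the redundancy. We also show that, below an explicit positive rate of common randomness, each shared nat saves exactly one nat of communication, up to a bounded total error. The converse splits an arbitrary scheme into two halves and extracts $\frac12\ln n$ from each by sampling coordinates at all scales. The matching scheme fits random product measures underneath the target distribution.
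\end{abstract}

\section{Introduction}
Alice observes an i.i.d.\ sequence $X^n$ and sends Bob a variable-length message. Bob must then output a sequence $Y^n$ such that the pairs $(X_i,Y_i)$ are exactly i.i.d.\ with a prescribed law $\pi$. Most of the theory of this problem lets the two share an unlimited supply of random bits. Those bits must also be delivered, however, and exactness rules out replacing them by a pseudorandom seed.

What does exact simulation cost when common randomness is not free? For comparison, the case of free randomness is well understood. Sriramu and Wagner \cite{sw} achieved $nI(X;Y)+(\frac12+o(1))\ln n$ for non-singular channels. Flamich, Sriramu and Wagner \cite{fsw} proved the matching converse on general alphabets from a one-shot lower bound. Hill, Alajaji, Linder and Flamich \cite{half} showed that this bound is always within one nat of the optimal entropy, and Li \cite{li} sharpened the constant in the upper bound.

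Without common randomness, the problem is that of exact common information, posed by Kumar, Li and El Gamal \cite{kle}. Yu and Tan \cite{yt1,yt2} gave a single-letter upper bound $\Gamma$ on the rate and showed that its regularization is the true rate. They proved that $\Gamma$ is tight for the doubly symmetric binary source, where it exceeds Wyner's common information \cite{wyner}. Recently, Yu obtained single-letter characterizations for finite alphabets \cite{yu1} and for Gaussian sources \cite{yu2}. These results concern the first-order term. We are not aware of a determination of the redundancy, or even of its order, for the binary symmetric channel.

For every dependent, strictly positive $\pi$ on finite alphabets, we prove the following.
\begin{enumerate}
\item A one-shot lower bound on the cost of a single product measure that fits underneath $\pi^{\times n}$. It implies that every exact scheme spends at least $n\Gamma+\ln n-O(1)$ nats on communication and common randomness together.
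\item A scheme that meets this bound up to $O(1)$. It works with no common randomness, and with any amount below an explicit positive rate.
\end{enumerate}
We make no symmetry, uniqueness or non-degeneracy assumption on the optimization problem that defines $\Gamma$. The proofs use only standard tools, which can be found in \cite{blm,ct}.

\section{Preliminaries}
\textit{Notation.} Logarithms are natural and lengths are measured in nats. We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, and $\|\cdot\|_1$ for total mass. For a probability vector $p$, a function $t$ and a nonnegative function $f$, we set $\ip{p}{t}=\sum_xp(x)t(x)$, $\osc t=\max t-\min t$ and $D(p\|f)=\sum_xp(x)\ln(p(x)/f(x))$. The function $f$ need not be normalized. Constants in $O(\cdot)$ and $\lesssim$ depend only on $\pi$ and, in the upper bound, on $R_0$.

\textit{Problem Setup.} Let $\pi$ be a strictly positive distribution on a finite set $\cX\times\cY$, and assume that it is not a product distribution. Let $X^n\sim\pi_X^{\times n}$, and let the common randomness $Z$ be uniform on $\{1,\dots,M\}$ and independent of $X^n$. Alice sees $(X^n,Z)$ and picks a binary message from a prefix-free set, which may depend on $Z$. Bob sees $Z$ and the message, and outputs $Y^n$. Both may use private randomness. We require $(X^n,Y^n)\sim\pi^{\times n}$, and write $L_n(M)$ for the infimum of the expected message length.

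Let $H_n$ be the infimum of $H(W)$ over discrete $W$ that make $X^n$ and $Y^n$ conditionally independent. This is the common entropy of \cite{kle}. The message and $Z$ together form such a $W$, so
\begin{equation}\label{eq:operational}
L_n(M)\ge H_n-\ln M.
\end{equation}

\begin{definition}[Admissible pairs, the rate $\Gamma$]
A pair of nonnegative functions $(f,g)$ is \emph{admissible} if $f(x)g(y)\le\pi(x,y)$ for all $x,y$. For distributions $p$ on $\cX$ and $q$ on $\cY$, let
\[
\Psi(p,q)=\min_{(f,g)\ \mathrm{admissible}}\big[D(p\|f)+D(q\|g)\big].
\]
Let $\Gamma$ be the minimum of $\sum_wP(w)\Psi(p_w,q_w)$ over all finite mixtures $\pi=\sum_wP(w)\,p_w\otimes q_w$.
\end{definition}

By linear programming duality, $\Psi(p,q)+H(p)+H(q)$ is the largest value of $\E[-\ln\pi(X,Y)]$ over couplings of $p$ and $q$. Thus $\Gamma$ is the quantity of Yu and Tan \cite{yt1}. We check below that both minima are attained. Fix an optimal mixture, with mixing variable $W$, and put $R^*=\Gamma-I(W;X)$. We can now state the main result.

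\begin{theorem}[Redundancy without common randomness]\label{thm:main}
We have
\[
H_n=n\Gamma+\ln n+O(1),\qquad L_n(1)=n\Gamma+\ln n+O(1).
\]
Moreover $R^*>0$, and for each $0\le R_0<R^*$, uniformly over $1\le M\le e^{nR_0}$,
\[
L_n(M)=n\Gamma-\ln M+\ln n+O(1).
\]
The lower bound in the last display holds for every $M$.
\end{theorem}

For example, take a uniform input to a binary symmetric channel with crossover probability $\alpha\in(0,\frac12)$. Write $\alpha=2a(1-a)$ with $a<\frac12$, and let $h_b$ be the binary entropy. With the value of $\Gamma$ computed in \cite{yt1}, the theorem gives
\[
L_n(1)=n\big[\ln2-2h_b(a)-(1-2a)\ln(1-\alpha)-2a\ln\alpha\big]+\ln n+O(1).
\]

\textit{Single-letter structure.} Given an admissible pair of nonzero functions, raise $f$ and then $g$ as far as admissibility allows. The result is strictly positive, and every $x$ and every $y$ occurs in some equality $f(x)g(y)=\pi(x,y)$. Call such a pair \emph{maximal}. Once one value of $f$ is fixed by rescaling, the definition of $\Psi$ is a bounded linear program in $(\ln f,\ln g)$ over a polyhedron that contains no line. Its optimum is attained at a vertex. Hence there is a \emph{finite} list of maximal pairs $(f_v,g_v)$ such that
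\[
\Psi(p,q)=\min_v\big[D(p\|f_v)+D(q\|g_v)\big]\quad\text{for all }p,q.
\]
In particular, $\Psi$ is continuous and the convex hull of the points $(p\otimes q,\Psi(p,q))$ is compact, so $\Gamma$ is attained.

The lower boundary of this hull is a finite convex function on the simplex, and $\pi$ is an interior point. A supporting hyperplane at $\pi$ gives a function $\lambda:\cX\times\cY\to\mathbb{R}$, which we extend bilinearly to distributions, such that
\begin{equation}\label{eq:dual}
\ip{\pi}{\lambda}=\Gamma,\qquad \Delta(p,q):=\Psi(p,q)-\lambda(p,q)\ge0 .
\end{equation}
The function $\Delta$ is bounded. Define the \emph{centres} to be the distributions
\[
c_v(q)(x)\propto f_v(x)\,e^{\lambda(x,q)},
\]
and define centres on $\cY$ symmetrically. By compactness, we can fix $\eta>0$ with two properties. All entries of all centres are at least $\eta$, and $|c_v(q)-c_{v'}(q)|\ge4\eta$ whenever $f_v$ and $f_{v'}$ are not proportional.

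\begin{lemma}\label{lem:centres}
We have $\Delta(p,q)\ge\min_vD(p\|c_v(q))$, and likewise with the roles of $p$ and $q$ exchanged. Consequently, every entry of $p$ and of $q$ is at least $\eta-\sqrt{2\Delta(p,q)}$.
\end{lemma}
\begin{proof}
For fixed $v$ and $q$, the expression $D(p\|f_v)+D(q\|g_v)-\lambda(p,q)$ equals $D(p\|c_v(q))$ plus a term that does not depend on $p$. Taking $p=c_v(q)$ and using \eqref{eq:dual} shows that this term is nonnegative. Now minimize over $v$. The last claim follows from Pinsker's inequality.
\end{proof}

\section{One-Shot Lower Bound}
\begin{definition}[Gap]
Let $F$ on $\cX^m$ and $G$ on $\cY^m$ be nonnegative with $F\otimes G\le\pi^{\times m}$. We again call such a pair admissible. Let $\mu$ and $\nu$ be distributions supported where $F$ and $G$ are positive, with coordinate marginals $\mu_i$ and $\nu_i$. Their \emph{gap} is
\[
\gap(\mu,\nu;F,G)=D(\mu\|F)+D(\nu\|G)-\sum_{i=1}^m\lambda(\mu_i,\nu_i).
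\]
\end{definition}

The gap measures redundancy exactly. Suppose that $\pi^{\times n}=\sum_wP(w)\,\mu_w\otimes\nu_w$. Then each pair $(P(w)\mu_w,\nu_w)$ is admissible, and \eqref{eq:dual} gives
\begin{equation}\label{eq:redundancy}
H(W)-n\Gamma=\sum_wP(w)\,\gap\big(\mu_w,\nu_w;P(w)\mu_w,\nu_w\big).
\end{equation}
In these terms, $\mu$ is proportional to $F$ and $\nu$ is proportional to $G$. The next theorem shows that one such proportionality has a price. A similar effect separates the channel simulation divergence from relative entropy in \cite{fsw}. There, however, the reference measure is a fixed product measure, whereas here $F$ is chosen by the scheme.

\begin{theorem}[One-shot lower bound]\label{thm:oneshot}
There are constants $\sigma>0$ and $C_0$ with the following property. If $(F,G)$ is admissible on $m$ coordinates, $\mu\propto F$, and
\begin{equation}\label{eq:near}
\Big|\frac1m\sum_{i=1}^m\mu_i\otimes\nu_i-\pi\Big|\le\sigma,
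\end{equation}
then $\gap(\mu,\nu;F,G)\ge\frac12\ln m-C_0$. The same holds with $\nu\propto G$ in place of $\mu\propto F$.
\end{theorem}

The proof starts from a chain rule that conditions the two sides in opposite orders. This device is familiar from the Csisz\'ar sum identity \cite{ck}, and its use here was suggested by the four-words inequality of Ahlswede, Cai and Zhang \cite{acz}. One consequence is $H_n\ge n\Gamma$, the first-order converse of Yu \cite{yu1}, for which we claim no novelty.

\begin{lemma}[Splitting]\label{lem:split}
Let $X\sim\mu$ and $Y\sim\nu$ be independent, and partition the coordinates into $A$ and $B$. There is a function $J$ such that
\begin{align}
\gap(\mu,\nu;F,G)={}&\E\gap\big(\mu_{A|X_B},\nu_A;\,F(\cdot,X_B),\,J(X_B,\cdot)\big)\nonumber\\
&+\E\gap\big(\mu_B,\nu_{B|Y_A};\,1/J(\cdot,Y_A),\,G(Y_A,\cdot)\big),\label{eq:split}
\end{align}
and all pairs on the right are admissible. Furthermore, order the coordinates in any way. Let $p_i$ be the law of $X_i$ given the later coordinates of $X$, and let $q_i$ be the law of $Y_i$ given the earlier coordinates of $Y$. Then
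\begin{equation}\label{eq:chain}
\gap(\mu,\nu;F,G)\ge\sum_i\E\Delta(p_i,q_i)\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Define $J$ by
\[
1/J(x_B,y_A)=\max_{x_A}\frac{F(x_A,x_B)}{\pi^{\times A}(x_A,y_A)}.
\]
This is positive whenever $\mu_B(x_B)>0$. The first pair in \eqref{eq:split} is admissible by construction, and the second is admissible because $(F,G)$ is. The term $\E\ln J(X_B,Y_A)$ appears once with each sign and cancels. The remaining terms agree by the chain rule for entropy and the bilinearity of $\lambda$. For \eqref{eq:chain}, take $B$ to be the last coordinate and use induction. On a single coordinate, the gap is at least $\Delta$ by definition.
\end{proof}

From now on, put $t_i=\lambda(\cdot,\nu_i)$ and $T(x)=\sum_it_i(x_i)$. These depend on $\nu$ but not on $\mu$. The next two lemmas show that $T$ involves linearly many coordinates, and that we may confine it to a unit interval.

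\begin{lemma}\label{lem:nondeg}
There is $\sigma>0$ such that \eqref{eq:near} and $\gap(\mu,\nu;F,G)\le\sigma m$ together imply
\begin{equation}\label{eq:osc}
\sum_{i=1}^m(\osc t_i)^2\ge\sigma m .
\end{equation}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{lemma}\label{lem:slab}
If $\mu\propto F$, there is a distribution $\mu'$ under which $T$ lies in an interval of length one, and which satisfies $\gap(\mu',\nu;F,G)\le\gap(\mu,\nu;F,G)+\ln7$.
\end{lemma}
\begin{proof}
Let $T_0=T-\E_\mu T$ and $A_l=\{l\le T_0<l+1\}$ for $l\in\mathbb{Z}$. Since $\mu\propto F$, conditioning $\mu$ on $A_l$ increases the gap by at most $-\ln\mu(A_l)-l$. It therefore suffices to find $l$ with $\mu(A_l)\ge e^{-l}/7$. If there were none, we would have
\[
\mu(T_0<-1)\le\E_\mu(T_0)_-=\E_\mu(T_0)_+\le\frac17\sum_{l\ge0}(l+1)e^{-l}<\frac{2.6}{7},
\qquad
\mu(T_0\ge-1)\le\frac17\sum_{l\ge-1}e^{-l}<\frac{4.4}{7}.
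\]
This is impossible, as the two probabilities sum to one.
\end{proof}

The main step is the following estimate, which we prove in the next section.

\begin{proposition}\label{prop:pin}
Suppose that \eqref{eq:osc} holds and that $T$ lies in an interval of length one $\mu$-almost surely. Then $\gap(\mu,\nu;F,G)\ge\frac12\ln m-O(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:oneshot}]
If the gap exceeds $\sigma m$, the claim holds for a suitable $C_0$. Otherwise Lemma \ref{lem:nondeg} gives \eqref{eq:osc}, and we apply Proposition \ref{prop:pin} to the distribution $\mu'$ from Lemma \ref{lem:slab}. The case $\nu\propto G$ is symmetric.
\end{proof}

\section{Proof of the Asymptotic Lower Bound Using Random Subsets}
\subsection{Reduction to the One-Shot Bound}
Let $W$ make $X^n$ and $Y^n$ conditionally independent. Split the coordinates into sets $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and apply \eqref{eq:split} to each term of \eqref{eq:redundancy}. This writes $H(W)-n\Gamma$ as a sum of two expected gaps. In the first, the distribution on the $\cX$ side is proportional to its reference function. In the second, the same holds on the $\cY$ side.

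For the first gap, the average in \eqref{eq:near} is the conditional expectation of the joint type of $(X_A,Y_A)$ given $(W,X_B)$. Its mean squared distance from $\pi$ is at most $1/|A|$, so \eqref{eq:near} fails with probability $O(1/n)$. Gaps are always nonnegative. By Theorem \ref{thm:oneshot}, the first expected gap is therefore at least $\frac12\ln n-O(1)$. The same is true of the second, and so
\[
H_n\ge n\Gamma+\ln n-O(1).
\]
Together with \eqref{eq:operational}, this gives all the lower bounds in Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:pin}}
To keep $T$ fixed, the conditional laws $p_i$ must compensate for the coordinates already revealed. By Lemma \ref{lem:centres}, moving away from a centre is costly. Jumping from one centre to another may be free, however, so a fixed order in \eqref{eq:chain} need not detect any cost. We use a random order and show that jumps are then too rare to provide the compensation.

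\paragraph{Random Subsets}
Let $X\sim\mu$, $Y\sim\nu$ and $S\subseteq\{1,\dots,m\}$ be independent, where $S$ contains each coordinate independently with probability $\rho$. Define
\[
p_i=\text{law of $X_i$ given }(X_j)_{j\notin S\cup i},\qquad
q_i=\text{law of $Y_i$ given }(Y_j)_{j\in S\setminus i}.
\]
Neither depends on whether $i\in S$. Ordering the coordinates by independent uniform times in \eqref{eq:chain} gives
\begin{equation}\label{eq:integral}
\gap(\mu,\nu;F,G)\ge\int_0^1U(\rho)\,\frac{d\rho}{\rho},\qquad U(\rho)=\E\sum_{i\in S}\Delta(p_i,q_i).
\end{equation}

For a function $\phi$ of $S$, write $\partial_j\phi=\phi(S\cup j)-\phi(S\setminus j)$, with $X$ and $Y$ held fixed. Let
\[
\varepsilon(\rho)=\frac\rho m\sum_{i\ne j}\E\big[|\partial_jp_i|^2+|\partial_jq_i|^2\big].
\]
The identity $\frac{d}{d\rho}\E\phi=\sum_j\E\,\partial_j\phi$ and the orthogonality of martingale increments give $\frac d{d\rho}\E|q_i|^2=\sum_j\E|\partial_jq_i|^2$. The same holds for $p_i$ with the opposite sign. Since $|p_i|,|q_i|\le1$, we get
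\begin{equation}\label{eq:budget}
\int_0^1\varepsilon(\rho)\,\frac{d\rho}\rho\le2 .
\end{equation}
This is a form of the pinning lemma of Montanari \cite{mon} and of Raghavendra and Tan \cite{rt}.

Put $k=\rho m$. We will show that, for $1/m\le\rho\le1/2$,
\begin{equation}\label{eq:goal}
U(\rho)\ge\tfrac12-O\big(\rho+k^{-1/4}+\varepsilon(\rho)\big).
\end{equation}
Each error term has a bounded integral against $d\rho/\rho$ on this range, the last by \eqref{eq:budget}. Hence \eqref{eq:goal} and \eqref{eq:integral} prove the proposition. Fix such a $\rho$. We may assume $U\le1$ and $\varepsilon\le1$, since otherwise \eqref{eq:goal} is trivial.

\paragraph{A Smooth Choice of Centre}
Let $\chi$ be a smooth function with values in $[0,1]$ that equals one on the ball of radius $\eta$ and is supported in the open ball of radius $2\eta$. Keep one index $v$ from each class of proportional $f_v$, fix one such index $v_0$, and set
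\[
c(p,q)=c_{v_0}(q)+\sum_v\chi\big(p-c_v(q)\big)\big(c_v(q)-c_{v_0}(q)\big).
\]
At most one term of the sum is nonzero. Thus $c(p,q)$ is a distribution with entries at least $\eta$, and it has bounded first and second derivatives.

Call $(p,q)$ \emph{bad} if $\Delta(p,q)\ge\eta^2/2$. If $(p,q)$ is not bad, the minimizing centre in Lemma \ref{lem:centres} is at distance less than $\eta$ from $p$. In that case $\nabla_pc=0$ and $\Delta\ge D(p\|c)$. In all cases, therefore, $|p-c|^2\lesssim\Delta$.

For a large enough constant $C_1$, every real $N$ satisfies
\begin{equation}\label{eq:dv}
\Delta(p,q)\ge\frac{\eta^2}4\Ind[\text{bad}]+N\ip{p-c}{t_i}-\frac{N^2}2\Var_c(t_i)-C_1|N|^3 .
\end{equation}
If the pair is not bad, this follows from $D(p\|c)\ge N\ip p{t_i}-\ln\ip c{e^{Nt_i}}$, because the last logarithm has a bounded third derivative in $N$. If the pair is bad, the last three terms sum to at most $O(|N|)-C_1|N|^3$, which is at most $\eta^2/4$ for large $C_1$.

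Now average over $Y$ alone, and define
\[
\bar c_i=\E_Y\,c(p_i,q_i),\qquad \beta_i=\Prob_Y[(p_i,q_i)\text{ is bad}],\qquad b=\E\sum_{i\in S}\beta_i .
\]
Expand $c$ to first order around the value of $(p_i,q_i)$ at $S\setminus j$. The term that is linear in $\partial_jq_i$ has mean zero over $Y$, since $\partial_jq_i$ is a martingale increment. The term that is linear in $\partial_jp_i$ vanishes unless the pair is bad. Hence
\[
d_{ij}:=|\partial_j\bar c_i|\lesssim\beta_i(S\setminus j)\,|\partial_jp_i|+|\partial_jp_i|^2+\E_Y|\partial_jq_i|^2 .
\]
Because $\rho\le\frac12$, we have $\E\phi(S\setminus j)\le2\E\phi(S)$ for every $\phi\ge0$. The Cauchy--Schwarz inequality then bounds the total influence of $S$ on the centres:
\begin{equation}\label{eq:influence}
\iota:=\frac\rho m\sum_{i\ne j}\E\,d_{ij}\lesssim\varepsilon+\sqrt{b\varepsilon}.
\end{equation}

\paragraph{Sampling Noise}
Define
\[
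r_i=t_i(X_i)-\ip{\bar c_i}{t_i},\qquad h=\sum_{i\in S}r_i,\qquad h'=\sum_{i\in S}\ip{p_i-\bar c_i}{t_i},
\]
\[
Q=\sum_{i\in S}r_i^2,\qquad V=\sum_{i\in S}\Var_{\bar c_i}(t_i).
\]
The hypothesis on $T$ enters only through the bound
\begin{equation}\label{eq:pinned}
|h-h'|=\big|T(X)-\E[T(X)\mid S,X_{S^c}]\big|\le1 .
\end{equation}
We will show that $h$ fluctuates on the scale $\sqrt Q$ through the randomness of $S$ alone. By \eqref{eq:pinned}, $h'$ must then do so too, which forces the $p_i$ away from their centres.

Put $\zeta=\eta\sigma/8$, and let $\E_S$ denote expectation over $S$ alone. Define
\[
\omega=\max\{Q,\zeta k\}^{-1/2},\qquad u_j=r_j\,\omega(S\cup j),\qquad \bar u_j=\E_S\,u_j .
\]
All three are $O(k^{-1/2})$. In the Appendix, we verify the estimates
\begin{align}
\E(V-Q)^2&\lesssim k^{3/2},\label{eq:e1}\\
\frac1m\sum_j\E\big|\partial_j(h\omega)-u_j\big|&\lesssim k^{-1/2}\big(\iota+k^{-1/2}\big),\label{eq:e2}\\
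s:=\rho\sum_j\E\,\bar u_j^2&\ge1-O\big(\iota+k^{-1/2}\big).\label{eq:e3}
\end{align}

Consider the test variable $\xi=\sum_j(\Ind[j\in S]-\rho)\,\bar u_j$. Given $X$, it is a sum of independent, centred, bounded terms of bounded total variance. Thus $\E\xi^4\lesssim1$ and $\E\xi^2=(1-\rho)s$. The identity $\E_S[(\Ind[j\in S]-\rho)\phi]=\rho(1-\rho)\E_S\,\partial_j\phi$, together with \eqref{eq:e2}, gives
\[
\E[\xi h\omega]\ge(1-\rho)s-O(\iota+k^{-1/2}).
\]
By \eqref{eq:e3}, we obtain
\begin{equation}\label{eq:half}
\E\big[\xi h\omega-\tfrac12\xi^2\big]\ge\tfrac12-O\big(\rho+\iota+k^{-1/2}\big).
\end{equation}

\paragraph{Conclusion}
Apply \eqref{eq:dv} with $N=\xi\omega$, which does not depend on $Y$. Average over $Y$, using the concavity of $\Var_c$ in $c$, and sum over $i\in S$. This gives
\[
U\ge\frac{\eta^2}4\,b+\E\Big[\xi\omega h'-\frac12\xi^2\omega^2V-C_1|\xi\omega|^3|S|\Big].
\]
By \eqref{eq:pinned}, replacing $h'$ by $h$ costs $O(k^{-1/2})$. The cubic term is $O(k^{-1/2})$ by H\"older's inequality. Finally, $\omega^2V\le1+|V-Q|/(\zeta k)$, so \eqref{eq:e1} gives $\E[\xi^2\omega^2V]\le\E\xi^2+O(k^{-1/4})$. Using \eqref{eq:half} and \eqref{eq:influence}, we find
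\[
U\ge\frac12+\frac{\eta^2}4\,b-O\big(\rho+k^{-1/4}+\varepsilon+\sqrt{b\varepsilon}\big).
\]
The term $O(\sqrt{b\varepsilon})$ is at most $\eta^2b/4+O(\varepsilon)$. This proves \eqref{eq:goal}, and with it Proposition \ref{prop:pin}.\hfill$\square$

\section{Proof of the Asymptotic Upper Bound Using Random Tiles}
As in \cite{kle,yt1,yt2}, we approximate the target from below and send the remainder in full. We slice by the quantized log-likelihood ratio as in \cite{sw}, here on both sides. What is new is that the pieces need to be scaled down only by a constant factor to fit under the target at every point. A union bound based only on the size of the pieces would lose a power of $n$.

\subsection{Tiles}
Let $P_{WXY}$ be the joint law of the fixed optimal mixture, with every $P(w)>0$. By \eqref{eq:dual}, each $\Delta(p_w,q_w)$ is zero, so $P_{WXY}$ is strictly positive by Lemma \ref{lem:centres}. Let $(f_w,g_w)$ be a maximal pair attaining $\Psi(p_w,q_w)$. For a sequence $\bw$ of length $n$, let $P(\bw)$, $p_\bw$, $q_\bw$, $f_\bw$ and $g_\bw$ denote the corresponding products. We may assume that $n$ is large.

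Call $\bx$ \emph{typical for} $\bw$ if their joint type is within $\tau$ of $P_{WX}$ in every entry, and similarly for $\by$. Let $\mathcal T(\bx,\by)$ be the set of $\bw$ for which both are typical.

\begin{lemma}\label{lem:dichotomy}
We have $R^*>0$. There is also $\delta>0$ such that, for all small enough $\tau$, every pair $(\bx,\by)$ satisfies at least one of the following:
\begin{enumerate}
\item $f_\bw(\bx)g_\bw(\by)\le e^{-\delta n}\pi^{\times n}(\bx,\by)$ for all $\bw\in\mathcal T(\bx,\by)$;
\item $P_{W|XY}^{\times n}\big(\mathcal T(\bx,\by)\mid\bx,\by\big)\le e^{-\delta n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a distribution $\gamma$ on $\cX\times\cY$, let $\hat\gamma(w,x,y)=\gamma(x,y)P(w|x,y)$. Let $d(\gamma)$ be the largest entrywise difference between $(\hat\gamma_{WX},\hat\gamma_{WY})$ and $(P_{WX},P_{WY})$, and let
\[
\kappa(\gamma)=\ip{\gamma}{\ln\pi}-\E_P\ln\big(f_W(X)g_W(Y)\big).
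\]
We claim that $d(\gamma)=0$ implies $\kappa(\gamma)>0$.

Assume $d(\gamma)=0$. Then $\gamma$ has the same marginals as $\pi$, and
\[
\kappa(\gamma)=\E_{\hat\gamma}\ln\frac{\pi(X,Y)}{f_W(X)g_W(Y)}\ge0 .
\]
Suppose equality holds. Then $f_w\otimes g_w=\pi$ on the support of $\gamma$ for every $w$. On that support, admissibility gives
\begin{equation}\label{eq:ratio}
\frac{\pi(x',y)}{\pi(x,y)}\ge\frac{f_w(x')}{f_w(x)}\quad\text{for all }x'.
\end{equation}
The condition $\hat\gamma_{WX}=P_{WX}$ says that $\sum_y\gamma(x,y)q_w(y)/\pi(x,y)=1$ for all $w$ and $x$. Multiplying by $P(w)p_w(x')$ and summing over $w$ yields
\[
\sum_y\gamma(y|x)\,\frac{\pi(x',y)}{\pi(x,y)}=\frac{\pi_X(x')}{\pi_X(x)}.
\]
Thus $\pi_X(x')/\pi_X(x)\ge f_w(x')/f_w(x)$ for all $x,x'$. Exchanging $x$ and $x'$ forces equality here, and hence in \eqref{eq:ratio}. Every $y$ occurs in the support of $\gamma$, so every column of $\pi$ is proportional to $\pi_X$. This contradicts the dependence of $X$ and $Y$ and proves the claim.

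Taking $\gamma=\pi$ gives $R^*\ge\Gamma-I(W;X,Y)=\kappa(\pi)>0$. By compactness, there is $\delta_0>0$ with $\max\{d(\gamma),\kappa(\gamma)\}\ge2\delta_0$ for all $\gamma$. Now let $\gamma$ be the joint type of $(\bx,\by)$. For $\bw\in\mathcal T(\bx,\by)$, the logarithm of $f_\bw(\bx)g_\bw(\by)/\pi^{\times n}(\bx,\by)$ is $-n\kappa(\gamma)+O(\tau n)$. This gives the first alternative when $\kappa(\gamma)\ge2\delta_0$. Under the posterior, the letters of $\bw$ are independent and the expected joint type is $\hat\gamma$. When $d(\gamma)\ge2\delta_0$ and $\tau\le\delta_0$, Hoeffding's inequality gives the second alternative.
\end{proof}

Define the levels $\ell_1=\lceil\ln(p_\bw(\bx)/f_\bw(\bx))\rceil$ and $\ell_2=\lceil\ln(q_\bw(\by)/g_\bw(\by))\rceil$. For a triple $\theta=(\bw,l_1,l_2)$, let $\hat p_\theta$ be the unnormalized restriction of $p_\bw$ to the typical $\bx$ with $\ell_1=l_1$. Define $\hat q_\theta$ likewise, and keep only those $\theta$ for which both are nonzero. The \emph{tile} with index $\theta$ is
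\[
B_\theta=e^{-l_1-l_2}\,\hat p_\theta\otimes\hat q_\theta\le f_\bw\otimes g_\bw\le\pi^{\times n}.
\]
Write $B_\theta(\bx)=\sum_\by B_\theta(\bx,\by)$. By typicality, $l_1+l_2=n\Gamma+O(\tau n+1)$. Also, $\ln(p_\bw(\bx)/\pi_X^{\times n}(\bx))=nI(W;X)+O(\tau n)$ on the support of $\hat p_\theta$. Since $M\le e^{nR_0}$ and $R_0<R^*$, we can fix $\tau$ and $\delta<1$ small enough that the lemma applies and
\begin{equation}\label{eq:marginal}
M\,B_\theta(\bx)\le e^{-\delta n}\,\pi_X^{\times n}(\bx)\quad\text{for all }\theta,\bx .
\end{equation}

\subsection{Random Selection}
Let $a_0=\delta/(1+\ln|\cX\times\cY|)$. For each $\theta$ and each value $z$ of the common randomness, assign $N_{\theta,z}$ copies of $a_0B_\theta$ to $z$. Here the $N_{\theta,z}$ are independent Poisson variables with means
\[
\E N_{\theta,z}=\Big(1-\frac1n\Big)\frac{P(\bw)\,e^{l_1+l_2}}{a_0M}.
\]
Call the selection \emph{feasible} if, for all $\bx$, $\by$ and $z$,
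\begin{equation}\label{eq:feasible}
\sum_{\theta,z'}N_{\theta,z'}\frac{a_0B_\theta(\bx,\by)}{\pi^{\times n}(\bx,\by)}\le1,
\qquad
\sum_\theta N_{\theta,z}\frac{Ma_0B_\theta(\bx)}{\pi_X^{\times n}(\bx)}\le1 .
\end{equation}
The mean of the first sum is $1-1/n$ times the posterior probability in Lemma \ref{lem:dichotomy}. The mean of the second is at most $1-1/n$.

Consider any sum $\Sigma$ of independent Poisson variables with coefficients in $[0,r]$. For $u>0$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\Prob[\Sigma>1]\le\exp\Big(\frac{(e^u-1)\E\Sigma-u}{r}\Big).
\end{equation}
If $\E\Sigma\le1-1/n$, the choice $u=1/(2n)$ bounds this by $\exp(-1/(4n^2r))$. With $r=e^{-\delta n}$, the bound is doubly exponentially small. This covers the second sum in \eqref{eq:feasible}, by \eqref{eq:marginal}. It also covers the first sum under the first alternative of Lemma \ref{lem:dichotomy}.

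Under the second alternative, take $r=a_0$ and $u=\delta n$. Then \eqref{eq:chernoff} is at most $e^{(1-\delta n)/a_0}\lesssim e^{-n}|\cX\times\cY|^{-n}$. By a union bound, the selection is feasible with probability $1-O(e^{-n})$.

\subsection{The Scheme and Its Cost}
Fix a feasible selection. Let $\pi_{\mathrm{res}}\ge0$ be what remains of $\pi^{\times n}$ after all the copies are subtracted. Given $\bx$ and $z$, Alice picks each copy of $a_0B_\theta$ assigned to $z$ with probability $Ma_0B_\theta(\bx)/\pi_X^{\times n}(\bx)$. She names the copy, and Bob samples from $\hat q_\theta/\|\hat q_\theta\|_1$. With the remaining probability, Alice samples $\by$ proportionally to $\pi_{\mathrm{res}}(\bx,\cdot)$ and sends it. Averaged over $z$, this remaining probability is $\sum_\by\pi_{\mathrm{res}}(\bx,\by)/\pi_X^{\times n}(\bx)$. The scheme is therefore exact.

Each copy of $a_0B_\theta$ is used with probability $m_\theta=a_0\|B_\theta\|_1$. The joint entropy of $Z$ and the message is thus at most
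\begin{equation}\label{eq:cost}
\sum_{\theta,z}N_{\theta,z}\,m_\theta\ln\frac1{m_\theta}
+\Big|1-\sum_{\theta,z}N_{\theta,z}\,m_\theta\Big|\ln\big(M|\cY|^n\big)+1 .
\end{equation}
Typicality fails with exponentially small probability under $P_{WXY}^{\times n}$. Hence $\sum N_{\theta,z}m_\theta$ has mean $1-O(1/n)$. Its variance is at most $\max_\theta m_\theta\le e^{-\delta n}$. The second term of \eqref{eq:cost} therefore has mean $O(1)$.

The mean of the first term is at most
\[
\sum_\theta P(\bw)\,\|\hat p_\theta\|_1\|\hat q_\theta\|_1
\Big(l_1+l_2+\ln\frac1{\|\hat p_\theta\|_1}+\ln\frac1{\|\hat q_\theta\|_1}+\ln\frac1{a_0}\Big).
\]
The levels contribute at most $n\Gamma+O(1)$, because $\E[\ell_1+\ell_2]\le n\Gamma+2$ and $|\ell_1+\ell_2|\lesssim n$. The next two terms contribute at most $H(\ell_1|W^n)+H(\ell_2|W^n)+2\ln2$, where $2\ln 2$ accounts for the two typicality indicators. Given $W^n$, each level is an integer with variance $O(n)$, so its entropy is at most $\frac12\ln n+O(1)$.

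Thus \eqref{eq:cost} is nonnegative and has mean at most $n\Gamma+\ln n+O(1)$. Conditioning on feasibility multiplies this bound by at most $1+O(e^{-n})$. For some feasible selection, $Z$ and the message therefore have joint entropy at most $n\Gamma+\ln n+O(1)$. This bounds $H_n$. Coding the message optimally for each value of $Z$ gives
\[
L_n(M)\le n\Gamma-\ln M+\ln n+O(1),
\]
which completes the proof of Theorem \ref{thm:main}.\hfill$\square$

\section{Discussion}
Theorem \ref{thm:main} determines the cost of exact simulation without common randomness, up to a constant, for every dependent and strictly positive finite pair. It also explains why the coefficient $\frac12$ of \cite{sw,fsw} doubles. With free randomness, Bob can be deterministic, and only Alice's sequence must be confined to a likelihood shell. Without it, Bob adds private noise, and exactness confines that noise to a shell as well. Each shell costs $\frac12\ln n$.

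Some assumption on $\pi$ is necessary, since $H_n=n\Gamma$ when $X=Y$ or when $X$ and $Y$ are independent. We have not classified distributions with zero entries, and the proof does not cover continuous alphabets, where the list of centres need not be finite. The redundancy at intermediate rates of common randomness, from $R^*$ upwards, and the value of the $O(1)$ term also remain open.

\appendices
\section{Additional Computations}

\textbf{Showing Lemma \ref{lem:nondeg}:}
In this proof, implied constants do not depend on $\sigma\le1$. Use any fixed order in \eqref{eq:chain}, let $i$ be uniform on $\{1,\dots,m\}$, and put $(p,q)=(p_i,q_i)$. Given $i$, the vectors $p$ and $q$ are independent and $q$ has mean $\nu_i$. The hypotheses give
\[
\E\Delta(p,q)\le\sigma,\qquad |\E[p\otimes q]-\pi|\le\sigma .
\]

Since $\pi$ is not a product, there are $x,x'$ for which $\pi(x,y)/\pi(x',y)$ is not constant in $y$. Let $L$ be its maximum, attained at $y_0$. Put $z(p)=Lp(x')-p(x)$, so that $z(\pi_X)>0$. Each $(f_v,g_v)$ has an equality at some $(x',y)$, and therefore $f_v(x)/f_v(x')\le L$.

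The function $\ell(p)=\ln\max\{p(x),\eta\}-\ln\max\{p(x'),\eta\}$ is Lipschitz. By Lemma \ref{lem:centres} and the definition of the centres,
\[
\ell(p)\le\ln L+\lambda(x,q)-\lambda(x',q)+O\big(\sqrt{\Delta(p,q)}\big).
\]
Averaging over $q$ given $(i,p)$ gives $\ell(p)\le\ln L+O(\vartheta)$, where
\[
\vartheta=\osc t_i+\E\big[\sqrt{\Delta(p,q)}\,\big|\,i,p\big].
\]
The variable $\vartheta$ is bounded, and $\max\{p(x'),\eta\}\le p(x')+O(\vartheta)$ by Lemma \ref{lem:centres}. Exponentiating, we get $z(p)\ge-O(\vartheta)$. The same lemma gives $q(y_0)\ge\eta-\sqrt{2\Delta(p,q)}$. Hence
\[
\eta\,\E z(p)\le\E[z(p)_+\,q(y_0)]+O(\sqrt\sigma)\le\E[z(p)\,q(y_0)]+O(\E\vartheta+\sqrt\sigma).
\]
Here $\E z(p)=z(\pi_X)+O(\sigma)$, while $\E[z(p)q(y_0)]=O(\sigma)$ by the choice of $y_0$. It follows that
\[
\eta\,z(\pi_X)\lesssim\frac1m\sum_i\osc t_i+\sqrt\sigma .
\]
For small $\sigma$, the average of $\osc t_i$ is thus at least a positive constant that does not depend on $\sigma$. Decreasing $\sigma$ further and applying Jensen's inequality gives \eqref{eq:osc}.

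\medskip
\textbf{Showing \eqref{eq:e1}:}
Recall that $k\ge1$, $U\le1$ and $\varepsilon\le1$. The fourth central moment of $|S|$ is at most $4k^2$, so
\begin{equation}\label{eq:size}
\E\big[|S|^2\,\Ind[|S|>2k]\big]\lesssim1 .
\end{equation}
We have $|p_i-\bar c_i|^2\lesssim\E_Y\Delta(p_i,q_i)$. By Cauchy--Schwarz and \eqref{eq:size},
\begin{equation}\label{eq:dev}
\E\Big(\sum_{i\in S}|p_i-\bar c_i|\Big)^2\lesssim kU+1\lesssim k .
\end{equation}

Condition on $(S,X_{S^c})$. For $i\in S$, this fixes $p_i$, $\bar c_i$ and the bounded function $\phi_i=(t_i-\ip{\bar c_i}{t_i})^2$. The conditional mean of $Q$ is $\sum_{i\in S}\ip{p_i}{\phi_i}$, whereas $V=\sum_{i\in S}\ip{\bar c_i}{\phi_i}$. By \eqref{eq:dev}, their difference has second moment $O(k)$.

For distinct $i,j\in S$, revealing $X_j$ changes the conditional law of $X_i$ by $-\partial_jp_i$. The conditional covariance of $\phi_i(X_i)$ and $\phi_j(X_j)$ is therefore at most a constant times the conditional mean of $|\partial_jp_i|$. The expected conditional variance of $Q$ is thus at most a constant times
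\[
k+\rho^2\sum_{i\ne j}\E|\partial_jp_i|\le k+k^{3/2}\sqrt\varepsilon\le2k^{3/2}.
\]
This proves \eqref{eq:e1}.

\medskip
\textbf{Showing \eqref{eq:e2}:}
Let $D_j=\sum_{i\in S\setminus j}d_{ij}\le2|S|$. The variable $d_{ij}$ does not depend on whether $i$ or $j$ lies in $S$. With \eqref{eq:size}, this gives
\begin{equation}\label{eq:D}
\frac1m\sum_j\E D_j=\iota,\qquad \frac1m\sum_j\E\big[|S|D_j\big]\lesssim k\iota+1 .
\end{equation}
Since $|\partial_jr_i|\lesssim d_{ij}$, we have $|\partial_jh-r_j|\lesssim D_j$ and $|\partial_jQ|\lesssim1+D_j$. Consequently,
\begin{equation}\label{eq:omega}
|\partial_j\omega|\lesssim\min\big\{k^{-1/2},\,k^{-3/2}(1+D_j)\big\}.
\end{equation}
The product rule $\partial_j(h\omega)=(\partial_jh)\,\omega(S\cup j)+h(S\setminus j)\,\partial_j\omega$ and the bound $|h(S\setminus j)|\lesssim|S|$ now give
\[
|\partial_j(h\omega)-u_j|\lesssim k^{-1/2}D_j+k^{-3/2}\big(|h(S\setminus j)|+|S|D_j\big).
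\]
By \eqref{eq:pinned} and \eqref{eq:dev}, $\E|h(S\setminus j)|\le2\E|h|\lesssim\sqrt k$. Averaging over $j$ and using \eqref{eq:D} proves \eqref{eq:e2}.

\medskip
\textbf{Showing \eqref{eq:e3}:}
The variable $u_j$ does not depend on whether $j\in S$. Hence $\rho\sum_j\E_Su_j^2=\E_S[Q\omega^2]$, and so
\begin{equation}\label{eq:s}
s\ge\Prob[Q\ge\zeta k]-\rho\sum_j\E\Var_S(u_j).
\end{equation}
All entries of $\bar c_i$ are at least $\eta$, so $V\ge\frac\eta2\sum_{i\in S}(\osc t_i)^2$. By \eqref{eq:osc} and Chebyshev's inequality, $V\ge2\zeta k$ except with probability $O(1/k)$. Then \eqref{eq:e1} gives $\Prob[Q<\zeta k]\lesssim k^{-1/2}$.

For the second term of \eqref{eq:s}, the Efron--Stein inequality states that $\Var_S(\phi)\le\rho(1-\rho)\sum_l\E_S(\partial_l\phi)^2$. It gives
\[
\rho\sum_j\E\Var_S(u_j)\le\rho\sum_l\E\sum_{j\in S\setminus l}(\partial_lu_j)^2 .
\]
By \eqref{eq:omega}, $(\partial_l\omega)^2\lesssim k^{-3}+k^{-2}D_l$. For $j\in S\setminus l$, the product rule and $d_{jl}\le2$ therefore give
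\[
(\partial_lu_j)^2\lesssim k^{-1}d_{jl}+k^{-3}+k^{-2}D_l .
\]
Summing and using \eqref{eq:D}, we obtain
\[
\rho\sum_j\E\Var_S(u_j)\lesssim\frac km\sum_l\E\Big[\frac{D_l}k+\frac{|S|}{k^3}+\frac{|S|D_l}{k^2}\Big]\lesssim\iota+\frac1k .
\]
Substituting both bounds into \eqref{eq:s} proves \eqref{eq:e3}.

\end{document}
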